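\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\car}{\operatorname{char}\nolimits}
\newcommand{\Zgr}{Z_{\mathrm{gr}}}
\newcommand{\La}{\Lambda}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Undecidability in Hochschild cohomology]
{Finite generation of the Hochschild cohomology ring modulo nilpotence is undecidable}
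\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16E40, 03D35. Secondary: 16S37, 16D50.}

\begin{abstract}
We show that, over any field, no algorithm decides whether the Hochschild cohomology ring modulo nilpotence of a finite-dimensional algebra is finitely generated. This holds for Koszul algebras with two simple modules and radical cube zero, and for symmetric algebras. We also give a fixed local Koszul algebra, and a fixed symmetric algebra, over which it is undecidable whether a module has trivial support variety. Thus two questions of Snashall have no effective answer. The symmetric cases follow from a general result: the Hochschild cohomology ring modulo nilpotence of any finite-dimensional quotient of a path algebra is also that of a symmetric algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\kk$ is an arbitrary field. Let $R$ be a quadratic $\kk$-algebra and let $t=(t_{ij})$ be an $m\times m$ matrix, $m\geqslant 1$, with entries in $R_1$. Let $\mathcal Q$ be the quiver with vertices $1$ and $2$, two loops $x,y$ at $1$, arrows $c_1,\dots,c_m$ from $1$ to $2$, and a loop at $2$ for each generator of $R$. We compose paths from left to right. Define $E(R,t)$ to be the quotient of $\kk\mathcal Q$ by the relations of $R$ together with
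$$xy-yx,\qquad xc_i-\sum_{j=1}^m c_jt_{ji}\quad (i=1,\dots,m).$$
Define $E'(R,t)$ by adding the relations $yc_i$ for $i=1,\dots,m$. For suitable $R$ these algebras are Koszul, and their Koszul duals $\La(R,t)$ and $\La'(R,t)$ are finite-dimensional. We use this family to study the ring $\HH^*(\La)/\N$, where $\N$ denotes the ideal generated by the homogeneous nilpotent elements of $\HH^*(\La)$.

This ring carries the support varieties of Snashall and Solberg \cite{SS}, who conjectured that it is finitely generated for every finite-dimensional algebra $\La$. The conjecture holds for monomial algebras \cite{GSS}. Snashall and Taillefer \cite{ST} proved it for a family of self-injective special biserial algebras, and raised the case of arbitrary Koszul algebras. Xu \cite{Xu} then found a Koszul counterexample in characteristic $2$, which Snashall \cite{Sn} extended to all characteristics. Recently Wang and Zhou \cite{WZ} showed that its trivial extension is a symmetric counterexample.

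Two problems were left open in \cite{Sn}. The first is to find necessary and sufficient conditions on $\La$ for $\HH^*(\La)/\N$ to be finitely generated. The second is to find necessary and sufficient conditions on a module for its variety to be trivial. Under the hypotheses (Fg1) and (Fg2) of \cite{EHSST}, the answer to the second is that the module has finite projective dimension.

The main results of this paper show that neither problem has an effective solution. Finite generation of $\HH^*(\La)/\N$ is undecidable for Koszul algebras with radical cube zero, and for symmetric algebras. The bound on the radical is optimal, since a quotient of a path algebra with radical square zero is monomial. Among Koszul algebras, neither finite generation nor its failure is even semi-decidable. Triviality of the variety of a module is undecidable over one fixed algebra, although $\HH^*(\La)/\N$ is a polynomial ring in one variable for that algebra.

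Several ingredients come from earlier work. Up to a sign, Xu's algebra is the degenerate case $R=\kk$, $m=1$, $t=0$ of $\La(R,t)$, and we compute $\HH^*/\N$ through the graded centre of the Koszul dual, as Snashall did. Anick \cite{An} obtained undecidability results for graded algebras. Ivanov-Pogodaev and Malev \cite{IM} showed that nilpotency is undecidable in an algebra with a finite Gr\"obner basis, by moving a letter across a word. We need quadratic relations and finite global dimension, and we obtain these from Kari's deterministic tile sets \cite{Ka}, which Gillibert \cite{Gi} used in a related way for automaton semigroups. For the fixed algebra we use Hooper's theorem \cite{Ho} and the familiar description of a stack by the polycyclic monoid. The passage to symmetric algebras starts, as in \cite{WZ}, from the surjection of \cite{AGST}. The new point is that tensoring first with a wild Kronecker algebra makes the kernel of this surjection nil.

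Section 1 collects the facts we need on Hochschild cohomology and Koszul algebras. Section 2 determines $\HH^*/\N$ for $\La(R,t)$ and $\La'(R,t)$, and Section 3 treats the case where $R$ comes from a set of Wang tiles. Section 4 deals with varieties over a fixed algebra and Section 5 with symmetric algebras. The last section gathers the results.

\section{Hochschild cohomology and Koszul duals}

\subsection{The action on modules}

Let $\La$ be a finite-dimensional algebra with radical $\rrad$, and assume that $\La/\rrad$ is separable. This holds for every quotient of a path algebra by an admissible ideal. Modules are finitely generated right modules, and $\ot$ means $\ot_\kk$. Since $\HH^*(\La)$ is graded commutative, every homogeneous element of $\N$ is nilpotent.

A class $\eta\in\HH^n(\La)$ gives morphisms $\eta_X\colon X\to X[n]$ in the bounded derived category $D^b(\La)$. They are natural in $X$, multiplicative in $\eta$, and commute with the shift up to sign. We say that $\eta$ is \emph{nilpotent on $X$} if $(\eta^r)_X=0$ for some $r$.

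\begin{lemma}\label{lem:nil}
Let $\eta\in\HH^*(\La)$ be homogeneous.
\begin{enumerate}
\item The objects on which $\eta$ is nilpotent form a thick subcategory of $D^b(\La)$.
\item If $\eta$ is nilpotent on $\La/\rrad$, then $\eta$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Closure under shifts and summands is clear. Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be part of a triangle, and let $\eta^r$ vanish on $X$ and $Z$. Suppressing shifts, we have $\eta^r_Yf=0$ and $g\eta^r_Y=0$. Hence $\eta^r_Y=hg=fh'$ for some $h,h'$, and $\eta^{2r}_Y=hgfh'=0$.

(2) This is \cite[Proposition 4.4]{SS}; we recall the argument. We may suppose that $\eta$ maps to zero in $\Ext^*_\La(\La/\rrad,\La/\rrad)=H^*(\La,\End_\kk(\La/\rrad))$. By separability, $\La/\rrad$ is a bimodule summand of $\End_\kk(\La/\rrad)$. So $\eta$ maps to zero in $H^*(\La,\La/\rrad)$ and comes from $H^*(\La,\rrad)$. As $\rrad$ is nilpotent, so is $\eta$.
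\end{proof}

Let $\La$ be indecomposable. The variety of a module $M$ is the maximal spectrum of $\HH^*(\La)$ modulo the annihilator of $\Ext^*_\La(M,M)$. It is called \emph{trivial} if its only point is the graded maximal ideal \cite{SS,Sn}. Equivalently, every homogeneous class of positive degree is nilpotent on $M$.

\subsection{Quadratic Gr\"obner bases}

Let $E$ be a quotient of a path algebra by homogeneous quadratic relations, and fix a length-lexicographic order on paths. The largest path in a relation is its \emph{tip}. A path is \emph{normal} if none of its subpaths is a tip. It is a \emph{chain} if each of its subpaths of length two is a tip. Suppose that the tips are distinct, and that the two ways of reducing each chain of length three lead to the same result. Then the relations form a Gr\"obner basis and the normal paths are a basis of $E$ \cite{Be}. Moreover $E$ is Koszul, and the dimension of its Koszul dual in degree $n$ is the number of chains of length $n$ \cite{AG,GH}.

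Suppose also that no chain has length greater than $d$. Then there is a finite-dimensional Koszul algebra $\La$ with $\rrad^{d+1}=0$ such that $\Ext^*_\La(\La/\rrad,\La/\rrad)\cong E$, the product being composition. It is the quadratic dual of $E$ or its opposite, according to convention, and we write $\La=E^!$.

The graded centre $\Zgr(E)$ is spanned by the homogeneous $w$ such that $wg=(-1)^{|w||g|}gw$ for all homogeneous $g$. By \cite[Theorem 4.1]{BGSS}, the map $\HH^*(\La)\to E$ given by $\eta\mapsto\eta_{\La/\rrad}$ has image $\Zgr(E)$. Combining this with Lemma \ref{lem:nil}(2), we have the following.

\begin{proposition}\label{prop:centre}
If $\La=E^!$ is as above and $\Zgr(E)$ is a domain, then $\eta\mapsto\eta_{\La/\rrad}$ induces an isomorphism $\HH^*(\La)/\N\cong\Zgr(E)$.
\end{proposition}

\begin{definition}
A \emph{rewriting algebra of length $d$} is a quotient $R$ of a finitely generated free algebra by a quadratic Gr\"obner basis, such that no chain has length greater than $d$, and two of the generators, $\alpha$ and $\beta$, occur in no relation.
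\end{definition}

\begin{lemma}\label{lem:free}
Let $R$ be a rewriting algebra and let $w\in R$ be homogeneous of positive degree. If $\alpha w=\pm w\alpha$ and $\beta w=\pm w\beta$, then $w=0$.
\end{lemma}

\begin{proof}
Multiplication by $\alpha$ on either side takes distinct normal words to distinct normal words. So the first equation shows that every normal word occurring in $w$ begins with $\alpha$. The second shows that every such word begins with $\beta$.
\end{proof}

\subsection{Conventions on algorithms}

All our algebras and modules are defined over the prime field of $\kk$, and are given to an algorithm by their structure constants. A property is \emph{semi-decidable} in a class of algebras if some algorithm, given a member of the class, halts exactly when the property holds. We put $\kappa=1$ if $\car\kk=2$, and $\kappa=2$ otherwise.

\section{The Hochschild cohomology rings of $\La(R,t)$ and $\La'(R,t)$ modulo nilpotence}

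In this section $R$ is a rewriting algebra of length $d$, and $t$ is an $m\times m$ matrix over $R_1$.

\begin{proposition}\label{prop:koszul}
The defining relations of $E(R,t)$ and $E'(R,t)$ are Gr\"obner bases. The algebra $\La(R,t)=E(R,t)^!$ satisfies $\rrad^{\max(d,2)+1}=0$, and $\La'(R,t)=E'(R,t)^!$ satisfies $\rrad^{\max(d,3)+1}=0$.
\end{proposition}

\begin{proof}
Extend the order on the generators of $R$ so that $x$ is the largest arrow. The new tips in $E(R,t)$ are $xy$ and the $xc_i$, and these lie in no chain of length three. In $E'(R,t)$ we also have the tips $yc_i$. The only new chains of length three are the $xyc_i$, and they lie in no longer chain. Both reductions of $xyc_i$ give zero:
$$x(yc_i)\to 0,\qquad (xy)c_i\to yxc_i\to\sum_j yc_jt_{ji}\to 0.\qedhere$$
\end{proof}

Let $\nu$ be the least integer with $t^\nu=0$. If $t$ is not nilpotent, put $\nu=\infty$ and $x^\nu=0$. For a proper homogeneous ideal $I$ of $\kk[x,y]$, set
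$$Z(I)=\kk\oplus\bigoplus_{n>0,\ \kappa\mid n}I_n\ \subseteq\ \kk[x,y].$$

\begin{theorem}\label{thm:ring}
There are isomorphisms of graded algebras
$$\HH^*(\La(R,t))/\N\cong Z\big((x^\nu)\big),\qquad \HH^*(\La'(R,t))/\N\cong Z\big((x^\nu,y)\big).$$
\end{theorem}

\begin{proof}
Let $E$ be $E(R,t)$ or $E'(R,t)$. The normal paths show that $e_1Ee_1=\kk[x,y]$ and $e_2Ee_2=R$. They also show that $e_1Ee_2$ is a free right $R$-module, with basis $\{y^bc_i\mid b\geqslant0,\ 1\leqslant i\leqslant m\}$ in the first case and $\{c_1,\dots,c_m\}$ in the second. Write $c$ for the row $(c_1,\dots,c_m)$. Since $xc=ct$, we have
$$\Big(\sum_b\lambda_bx^{n-b}y^b\Big)c=\sum_b\lambda_b\,y^bc\,t^{n-b}\qquad(\lambda_b\in\kk).$$
Thus the ideal $I=\{f\in\kk[x,y]\mid fc=0\}$ is $(x^\nu)$ in the first case and $(x^\nu,y)$ in the second.

Let $w\in\Zgr(E)$ have degree $n>0$. It commutes with $e_1$ and $e_2$, so $w=f+g$ with $f\in\kk[x,y]$ and $g\in R$. Lemma \ref{lem:free} gives $g=0$. Now $f$ graded commutes with $x$ and $y$ if and only if $f=0$ or $\kappa\mid n$. It graded commutes with the $c_i$ if and only if $fc=0$, and its products with the loops at $2$ all vanish. As the quiver is connected, $\Zgr(E)_0=\kk$. Hence $\Zgr(E)=Z(I)$, and Proposition \ref{prop:centre} applies.
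\end{proof}

\begin{corollary}\label{cor:fg}
\begin{enumerate}
\item If $t$ is not nilpotent, then $\HH^*(\La(R,t))/\N\cong\kk$, whereas $\HH^*(\La'(R,t))/\N$ is not finitely generated.
\item If $t$ is nilpotent, then $\HH^*(\La(R,t))/\N$ is not finitely generated, whereas $\HH^*(\La'(R,t))/\N$ is finitely generated. Every homogeneous generating set of the latter contains an element of degree at least $\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $1\leqslant\nu<\infty$. The algebra $Z((x^\nu))$ is spanned by $1$ and the monomials $x^ay^b$ with $a\geqslant\nu$ and $\kappa\mid a+b$. If it were finitely generated, it would be generated by finitely many of these monomials. Then $b/a$ would be bounded on all of them, which is false. By symmetry, $Z((y))$ is not finitely generated either.

The algebra $Z((x^\nu,y))$ contains $x^{2\nu}$ and $y^2$, so $\kk[x,y]$ is a finite module over it. It is therefore finitely generated, by the Artin--Tate lemma. Its image under $y\mapsto0$ is larger than $\kk$, but vanishes in degrees $1,\dots,\nu-1$. This gives the last assertion.
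\end{proof}

\section{The algebras associated to a set of Wang tiles}

A Wang tile is a unit square with coloured sides. A finite set $\T$ of Wang tiles \emph{tiles} a region of the square grid if translates of its members can be placed on the cells so that adjacent sides have the same colour. By compactness, $\T$ tiles the plane if and only if it tiles arbitrarily large squares. The set $\T$ is \emph{NW-deterministic} if each tile is determined by the colours of its north and west sides.

\begin{theorem}[Kari \cite{Ka}]\label{thm:kari}
No algorithm decides whether a given NW-deterministic tile set tiles the plane.
\end{theorem}

Failure to tile the plane is semi-decidable, by compactness. So tiling the plane is not semi-decidable.

\subsection{The rewriting algebra of a tile set}

Let $\T$ be NW-deterministic. Let $\mathcal V$ and $\mathcal H$ be the sets of colours of the vertical and the horizontal sides respectively; we take these to be disjoint. A tile $\tau$ has west, north, south and east colours $v_\tau$, $h_\tau$, $h'_\tau$ and $v'_\tau$.

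\begin{definition}
The algebra $R_\T$ is generated by $\mathcal V$, $\mathcal H$, a letter $\theta_\tau$ for each $\tau\in\T$, and $\alpha,\beta$. Its relations are
$$\begin{array}{ll}
v_\tau h_\tau=h'_\tau v'_\tau & \mbox{for }\tau\in\T,\\
vh=0 & \mbox{for }(v,h)\in\mathcal V\times\mathcal H\mbox{ not of the form }(v_\tau,h_\tau),\\
v\theta_\tau=\theta_\tau v & \mbox{for }v\in\mathcal V,\ \tau\in\T.
\end{array}$$
\end{definition}

Order the generators so that those in $\mathcal V$ are the largest. The tips are the left-hand sides, and they are distinct because $\T$ is NW-deterministic. Each tip begins in $\mathcal V$ and ends outside $\mathcal V$, so there are no chains of length three. Thus $R_\T$ is a rewriting algebra of length $2$.

\begin{lemma}\label{lem:u}
The element $u=\sum_{\tau\in\T}\theta_\tau v_\tau h_\tau$ of $R_\T$ is nilpotent if and only if $\T$ does not tile the plane.
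\end{lemma}

\begin{proof}
Let $\Delta_n$ be the set of cells in column $i$ and row $j$, for $1\leqslant j\leqslant i\leqslant n$, with rows numbered upwards. We show that $u^n\neq0$ if and only if $\T$ tiles $\Delta_n$. This suffices, since $\Delta_n$ contains a square of side $\lceil n/2\rceil$.

Read a word in $\mathcal V\cup\mathcal H$ as a coloured lattice path. A letter of $\mathcal V$ is a step up and a letter of $\mathcal H$ is a step to the right. Reducing a subword $vh$ places the unique tile with these west and north colours, and moves the path across it. If there is no such tile, the result is zero. For $\tau_1,\dots,\tau_n\in\T$, the word
$$v_{\tau_1}h_{\tau_1}v_{\tau_2}h_{\tau_2}\cdots v_{\tau_n}h_{\tau_n}$$
is the staircase boundary of $\Delta_n$. A complete reduction of it either reaches zero or fills $\Delta_n$. So this word is non-zero in $R_\T$ exactly when there is a tiling of $\Delta_n$ with diagonal $\tau_1,\dots,\tau_n$.

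The letters $\theta_\tau$ commute with $\mathcal V$ and take no other part in the reduction. Hence the same condition is equivalent to
$$\theta_{\tau_1}v_{\tau_1}h_{\tau_1}\cdots\theta_{\tau_n}v_{\tau_n}h_{\tau_n}\neq0.$$
When it holds, this product reduces to a single normal word, in which $\theta_{\tau_1},\dots,\theta_{\tau_n}$ appear in their original order. Distinct sequences therefore give distinct normal words. So there is no cancellation in the expansion of $u^n$, in any characteristic.
\end{proof}

Define a matrix $t_\T$, with rows and columns indexed by a symbol $0$ and two copies $\tau',\tau''$ of each $\tau\in\T$, by
$$(t_\T)_{0,\tau'}=\theta_\tau,\qquad (t_\T)_{\tau',\tau''}=v_\tau,\qquad (t_\T)_{\tau'',0}=h_\tau.$$
All other entries are zero. The $(0,0)$ entry of $t_\T^{3n}$ is $u^n$. From any index one reaches $0$ in at most two steps, so every entry of $t_\T^{3n+2}$ lies in the ideal generated by $u^n$. Hence $t_\T$ is nilpotent if and only if $u$ is.

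\subsection{Undecidability of finite generation}

Put $\La_\T=\La(R_\T,t_\T)$ and $\La'_\T=\La'(R_\T,t_\T)$. These algebras can be computed from $\T$. Proposition \ref{prop:koszul}, Corollary \ref{cor:fg} and Lemma \ref{lem:u} give the following theorem.

\begin{theorem}\label{thm:tiles}
Let $\T$ be an NW-deterministic tile set. Then $\La_\T$ and $\La'_\T$ are Koszul algebras with two simple modules, satisfying $\rrad^3=0$ and $\rrad^4=0$ respectively. The following are equivalent:
\begin{enumerate}
\item $\T$ tiles the plane;
\item $\HH^*(\La_\T)/\N$ is finitely generated;
\item $\HH^*(\La_\T)/\N\cong\kk$;
\item $\HH^*(\La'_\T)/\N$ is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:undec}
Finite generation of $\HH^*(\La)/\N$ is not semi-decidable for Koszul algebras with $\rrad^3=0$. Its failure is not semi-decidable for Koszul algebras with $\rrad^4=0$.

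Moreover, there is no computable function $F$ such that, for every Koszul algebra $\La$ with $\rrad^4=0$ for which $\HH^*(\La)/\N$ is finitely generated, this ring is generated in degrees at most $F(\dim\La)$.
\end{corollary}

\begin{proof}
The first two statements follow from Theorems \ref{thm:kari} and \ref{thm:tiles}. Suppose that $F$ exists, and put $n=F(\dim\La'_\T)$. By Corollary \ref{cor:fg}(2), $t_\T$ is nilpotent if and only if $t_\T^{\,n}=0$. This can be tested by reducing to normal words, contrary to Theorem \ref{thm:kari}.
\end{proof}

\section{Support varieties over a fixed algebra}

A configuration of a deterministic Turing machine consists of a state, a head position and an arbitrary two-sided infinite tape. The machine is \emph{mortal} if it halts from every configuration. By compactness, this holds if and only if there is an $n$ such that no configuration admits a run of $n$ steps.

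\begin{theorem}[Hooper \cite{Ho}]\label{thm:hooper}
No algorithm decides whether a given Turing machine is mortal.
\end{theorem}

\subsection{The algebra $\La_0$}

\begin{definition}
The algebra $B$ is generated by $z$, by $a_i,q_i,b_i,p_i$ for $i=0,1$, and by $\alpha,\beta$. Its relations are
$$q_ia_j=\delta_{ij}z^2,\qquad p_ib_j=\delta_{ij}z^2,\qquad gz=zg,\qquad g'z=zg',\qquad g'g=gg',$$
for $i,j\in\{0,1\}$, $g\in\{a_0,a_1,q_0,q_1\}$ and $g'\in\{b_0,b_1,p_0,p_1\}$.
\end{definition}

Order the generators so that $z<a_i<q_j<b_k<p_l$ for all indices. The tips are the left-hand sides. The chains of length three are $q_ia_jz$, $p_ib_jz$, $g'gz$, $g'q_ia_j$ and $p_ib_jg$. For each of them both reductions give the same result, namely $\delta_{ij}z^3$, $\delta_{ij}z^3$, $zgg'$, $\delta_{ij}z^2g'$ and $\delta_{ij}z^2g$ respectively. Apart from $\alpha$ and $\beta$, the chains are the words whose letters have strictly decreasing type in $p>b>q>a>z$. Thus $B$ is a rewriting algebra of length $5$, with $3^4\cdot2+2=164$ chains.

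Let $B[x]$ be the polynomial ring over $B$ in a central variable $x$ of degree one. Taking $x$ to be the smallest generator, we again have a quadratic Gr\"obner basis, now with $328$ chains. Put $\La_0=B[x]^!$.

\begin{proposition}\label{prop:L0}
The algebra $\La_0$ is a local Koszul algebra of dimension $328$, and $\HH^*(\La_0)/\N\cong\kk[x^\kappa]$.
\end{proposition}

\begin{proof}
If $\sum_ix^iw_i$ is homogeneous and graded central, with $w_i\in B$, then each $w_i$ commutes up to sign with $\alpha$ and $\beta$. So $w_i\in\kk$ by Lemma \ref{lem:free}. Hence $\Zgr(B[x])=\kk[x^\kappa]$, and Proposition \ref{prop:centre} applies.
\end{proof}

\subsection{The matrix of a Turing machine}

\begin{lemma}\label{lem:machine}
From a Turing machine one can compute an even integer $d\geqslant2$ and a square matrix $T$ over $B_d$, such that $T$ is nilpotent if and only if the machine is mortal.
\end{lemma}

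\begin{proof}
Adding tape symbols at which the machine halts does not affect mortality. So we may suppose that the alphabet is $\Sigma=\{0,1\}^k$ with $k\geqslant1$. Put $d=2k$.

Let $W$ be the vector space with basis the pairs $(u,v)$ of finite binary words. We make $W$ a left $B$-module as follows. The generator $a_i$ prefixes $i$ to $u$. The generator $q_i$ deletes the first letter of $u$ if this is $i$, and gives zero otherwise. The generators $b_i$ and $p_i$ act in the same way on $v$. Finally $z$ acts as $1$, and $\alpha,\beta$ act as $0$.

For a binary word $s=s_1\cdots s_l$, put $a_s=a_{s_1}\cdots a_{s_l}$ and $q_s=q_{s_l}\cdots q_{s_1}$, and define $b_s$ and $p_s$ similarly. A word in the generators other than $\alpha,\beta$ is either zero in $B$, or equal to a normal word $z^ja_sq_{s'}b_rp_{r'}$. In the second case it does not annihilate $(s',r')$.

Index the rows and columns of $T$ by the pairs $(e,s)$, where $e$ is a state and $s\in\Sigma$. Suppose that the machine, on reading $s$ in state $e$, writes $s'$, enters state $e'$ and moves. For each $r\in\Sigma$, put
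$$T_{(e',r),(e,s)}=\begin{cases}a_{s'}p_r&\mbox{if the move is to the right,}\\ b_{s'}q_r&\mbox{if the move is to the left.}\end{cases}$$
All other entries are zero.

Consider the column vector over $W$ whose only non-zero entry is $(u,v)$, in position $(e,s)$. We regard it as a finite part of a configuration: the state is $e$, the scanned symbol is $s$, and $u$ and $v$ list the symbols to the left and to the right of the head, nearest first. Then $T$ takes this vector to the one obtained after one step of the machine. It gives zero if the machine halts or the listed part of the tape is exhausted.

If some configuration admits a run of $n$ steps, we keep $n$ cells on each side of the head and obtain a vector not annihilated by $T^n$. Conversely, suppose that $T^n\neq0$. Then some product of $n$ entries of $T$, taken along a sequence of indices, is non-zero in $B$. This product does not annihilate some pair $(u,v)$. Extending $u$ and $v$ to infinite words gives a configuration with a run of $n$ steps.
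\end{proof}

\subsection{The module of a Turing machine}

Let $S$ be the simple $\La_0$-module. Let $T$ be an $m\times m$ matrix over $B_d$, with $d\geqslant2$ even. Then
$$\xi=x^dI_m-T$$
is an element of $\Ext^d_{\La_0}(S^m,S^m)\cong\Ext^1_{\La_0}(\Omega^{d-1}S^m,S^m)$. Let
$$0\to S^m\to M_T\to\Omega^{d-1}S^m\to0$$
be the corresponding extension. The module $M_T$ can be computed from $T$ by linear algebra.

\begin{theorem}\label{thm:variety}
The variety of $M_T$ is trivial if and only if $T$ is nilpotent. Consequently, no algorithm decides whether a given $\La_0$-module has trivial variety.
\end{theorem}

\begin{proof}
Choose $\eta\in\HH^d(\La_0)$ with $\eta_S=x^d$. By Proposition \ref{prop:L0}, the variety of $M_T$ is trivial if and only if $\eta$ is nilpotent on $M_T$. Complete $\xi$ to a triangle
$$S^m\xrightarrow{\ \xi\ }S^m[d]\xrightarrow{\ \iota\ }X\xrightarrow{\ \pi\ }S^m[1].$$
The morphism $\xi$ factors through $S^m\to(\Omega^{d-1}S^m)[d-1]$, whose cone is a perfect complex. By the octahedral axiom, there is a morphism $X\to M_T[d]$ with perfect cone. A class of positive degree is nilpotent on every perfect complex. So, by Lemma \ref{lem:nil}(1), $\eta$ is nilpotent on $M_T$ if and only if it is nilpotent on $X$.

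Suppose that $T^n=0$. Then $x^{dn}I_m=\xi\zeta=\zeta\xi$, where $\zeta=\sum_{i=0}^{n-1}x^{d(n-1-i)}T^i$. By naturality, $\eta^n_X\iota=0$ and $\pi\eta^n_X=0$. Thus $\eta^n_X$ factors both through $\pi$ and through $\iota$, and so $\eta^{2n}_X=0$.

Conversely, suppose that $\eta^n_X=0$. Then $\iota\circ x^{dn}I_m=0$, so $x^{dn}I_m=\xi\zeta$ for some matrix $\zeta$ over $B[x]$. Since $\xi$ also divides $x^{dn}I_m-T^n$ on the left, we have $T^n=\xi\zeta'$ for some $\zeta'$. Now $\xi$ is a monic polynomial in $x$ of positive degree, while $T^n$ does not involve $x$. Hence $\zeta'=0$ and $T^n=0$.

The last statement follows from Lemma \ref{lem:machine} and Theorem \ref{thm:hooper}.
\end{proof}

\section{The Hochschild cohomology ring modulo nilpotence for symmetric algebras}

Let $C$ be the path algebra of the quiver with two vertices and four arrows $a_1,\dots,a_4$ from $1$ to $2$, and write $D=\Hom_\kk(-,\kk)$. Let $\La$ be any finite-dimensional algebra such that $\La/\rrad$ is separable. Put
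$$A=\La\ot C,\qquad \Gamma=\Gamma(\La)=A\ltimes DA.$$
The trivial extension $\Gamma$ is symmetric. It has dimension $12\dim\La$, and twice as many simple modules as $\La$. We view $A$-modules as $\Gamma$-modules on which $DA$ acts as zero. The aim of this section is to compare $\HH^*(\Gamma)/\N$ with $\HH^*(\La)/\N$.

\subsection{A lemma on the Kronecker algebra}

We write $(DC)^{(j)}$ for the derived tensor product over $C$ of $j$ copies of $DC$, and use the same notation for $\La$ and $A$. The space
$$W^{j,b}=\Hom_{D(C)}\big((DC)^{(j)},C[b]\big),$$
of morphisms in the derived category of right modules, is a $C,C$-bimodule through the left actions of $C$ on the two arguments.

\begin{lemma}\label{lem:kron}
Let $j\geqslant1$. If $w\in W^{j,b}$ satisfies $cw=wc$ for all $c\in C$, then $w=0$.
\end{lemma}

\begin{proof}
The algebra $C$ is hereditary of infinite representation type. Hence $W^{j,b}=0$ for $b\neq j$, and $W^{j,j}$ is the $j$-th tensor power over $C$ of $\Ext^1_C(DC,C)$. By \cite{Ri,CB}, the tensor algebra of this bimodule is the preprojective algebra $\Pi$. This is obtained by adjoining arrows $a_i^*$ from $2$ to $1$, subject to
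$$\sum_{i=1}^4a_ia_i^*=0,\qquad\sum_{i=1}^4a_i^*a_i=0.$$
The bimodule $W^{j,j}$ is the span of the paths with exactly $j$ starred arrows.

Order the arrows so that the tips are $a_3a_3^*$ and $a_4^*a_4$. There are no chains of length three, so the normal paths form a basis of $\Pi$. As $w$ commutes with the vertices, $w=w_1+w_2$, where $w_l\in e_l\Pi e_l$ is a combination of normal paths of length $2j$. Moreover $w_1a_i=a_iw_2$ for all $i$.

The arrows $a_1$ and $a_2$ occur in no tip. As in Lemma \ref{lem:free}, each normal path occurring in $w_1$ must then begin both with $a_1$ and with $a_2$. So $w_1=0$. Then $a_1w_2=0$, and so $w_2=0$.
\end{proof}

\subsection{The weight grading}

Give $A$ weight $0$ and $DA$ weight $1$. Then $\HH^n(\Gamma)=\bigoplus_j\HH^{n,j}(\Gamma)$, where $\HH^{n,j}(\Gamma)$ is represented by the cochains that lower weight by $j$. For $A$-modules $X$ and $Y$, placed in weight $0$, there is a similar decomposition of $\Ext^n_\Gamma(X,Y)$ into spaces $\Ext^{n,j}_\Gamma(X,Y)$. If $\eta\in\HH^{n,j}(\Gamma)$, then $\eta_X\in\Ext^{n,j}_\Gamma(X,X)$.

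The next lemma is the module form of the decomposition in \cite{CMRS}.

\begin{lemma}\label{lem:ext}
We have $\Ext^{n,j}_\Gamma(X,Y)=0$ for $j<0$. For $j\geqslant0$ there is an isomorphism
$$\Ext^{n,j}_\Gamma(X,Y)\cong\Hom_{D(A)}\big(X\Lot_A(DA)^{(j)},Y[n-j]\big),$$
natural in the $A$-modules $X$ and $Y$. For $j=0$ it is restriction to $A$.
\end{lemma}

\begin{proof}
Compute $\Ext^*_\Gamma(X,Y)$ from the bar complex $\Hom_\kk(X\ot\Gamma^{\ot *},Y)$. Its part of weight $j$ consists of the cochains supported on the tensors with exactly $j$ factors in $DA$. These tensors span
$$\bigoplus_{r_0,\dots,r_j\geqslant0}X\ot A^{\ot r_0}\ot DA\ot A^{\ot r_1}\ot\cdots\ot DA\ot A^{\ot r_j}.$$
The bimodule $DA$ has square zero and annihilates $X$ and $Y$. So the only non-zero terms of the differential are those that multiply by a factor from $A$. This is the iterated bar complex computing $\mathbf{R}\Hom_A(X\Lot_A(DA)^{(j)},Y)$, shifted by $j$.
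\end{proof}

\begin{proposition}\label{prop:weights}
If $j\neq0$, then every $\eta\in\HH^{n,j}(\Gamma)$ is nilpotent.
\end{proposition}

\begin{proof}
We first show that $\eta_{U\ot C}=0$ for every $\La$-module $U$. This is clear for $j<0$, so let $j\geqslant1$. Since $DA=D\La\ot DC$, Lemma \ref{lem:ext} and the K\"unneth formula identify $\Ext^{n,j}_\Gamma(U\ot C,U\ot C)$ with
$$\bigoplus_{a+b=n-j}\Hom_{D(\La)}\big(U\Lot_\La(D\La)^{(j)},U[a]\big)\ot W^{j,b}.$$
For $c\in C$, left multiplication by $1\ot c$ is an endomorphism of $U\ot C$, and $\eta_{U\ot C}$ commutes with it by naturality. Under the above identification, composition with this endomorphism on either side is the corresponding action of $c$ on $W^{j,b}$. Choose bases of the first tensor factors and apply Lemma \ref{lem:kron} to each component. We obtain $\eta_{U\ot C}=0$.

Every $C$-module $V$ has a finite projective resolution. So $\eta$ is nilpotent on $U\ot V$, by Lemma \ref{lem:nil}(1). Each simple $\Gamma$-module has this form, and Lemma \ref{lem:nil}(2) completes the proof.
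\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:sym}
There is an isomorphism of graded algebras
$$\HH^*(\Gamma(\La))/\N\cong\HH^*(\La)/\N.$$
Suppose also that $\La$ is indecomposable, and let $V$ be a simple $C$-module. Then a $\La$-module $U$ has trivial variety if and only if the $\Gamma(\La)$-module $U\ot V$ does.
\end{theorem}

\begin{proof}
Restricting a cochain to $A$ and projecting its values to $A$ gives a homomorphism of graded algebras $\varphi\colon\HH^*(\Gamma)\to\HH^*(A)$. It is surjective by \cite[Theorem A and Section 3]{AGST}. By construction it vanishes on $\HH^{n,j}(\Gamma)$ for $j\neq0$.

Let $\eta\in\HH^{n,0}(\Gamma)$ and let $X$ be an $A$-module. On the bar complex one sees that $\eta_X$ restricts to $\varphi(\eta)_X$. By the case $j=0$ of Lemma \ref{lem:ext},
\begin{equation}\label{eq:nil}
\eta\mbox{ is nilpotent on }X\iff\varphi(\eta)\mbox{ is nilpotent on }X.
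\end{equation}
Take $X$ to be $\Gamma$ modulo its radical. By Lemma \ref{lem:nil}(2), if $\varphi(\eta)$ is nilpotent then so is $\eta$. Together with Proposition \ref{prop:weights}, this shows that $\varphi$ induces an isomorphism $\HH^*(\Gamma)/\N\cong\HH^*(A)/\N$.

Next, $\HH^*(A)\cong\HH^*(\La)\ot\HH^*(C)$. Since $\HH^0(C)=\kk$ and $\HH^n(C)=0$ for $n\geqslant2$, the map $\theta\mapsto\theta\ot1$ induces an isomorphism $\HH^*(\La)/\N\cong\HH^*(A)/\N$.

Finally, $\theta\ot1$ acts on $U\ot V$ as $\theta_U\ot\mathrm{id}_V$. So it is nilpotent on $U\ot V$ if and only if $\theta$ is nilpotent on $U$. The statement on varieties now follows from \eqref{eq:nil} and Proposition \ref{prop:weights}.
\end{proof}

\section{Summary}

The algebra $\Gamma(\La)$ can be computed from $\La$. Applying Theorem \ref{thm:sym} to $\La_\T$, $\La'_\T$ and $\La_0$, and using Corollary \ref{cor:undec} and Theorem \ref{thm:variety}, we arrive at the main theorem.

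\begin{theorem}
Let $\kk$ be any field.
\begin{enumerate}
\item No algorithm decides whether $\HH^*(\La)/\N$ is finitely generated, for $\La$ a Koszul algebra with two simple modules and radical cube zero. The same holds for symmetric algebras with four simple modules.
\item In the class of finite-dimensional Koszul algebras, and in the class of symmetric algebras, neither finite generation of $\HH^*(\La)/\N$ nor its failure is semi-decidable. In each class, when the ring is finitely generated, the degrees of its generators are not bounded by any computable function of $\dim\La$.
\item There are a local Koszul algebra of dimension $328$, and a symmetric algebra of dimension $3936$, over each of which no algorithm decides whether a module has trivial variety. For both algebras, $\HH^*(\La)/\N$ is a polynomial ring in one variable.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\kk$ be a prime field and suppose that ZFC is consistent. Then there is a Koszul algebra $\La_\T$ with $\HH^*(\La_\T)/\N\cong\kk$, for which ZFC does not prove that this ring is finitely generated. Otherwise, searching through proofs and applying Theorem \ref{thm:tiles} would make tiling the plane semi-decidable.
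\end{remark}

We end with two questions that our method does not settle. Our Koszul examples are not self-injective, and we do not claim that our symmetric examples are Koszul. So it remains open whether finite generation of $\HH^*(\La)/\N$ is decidable for Koszul self-injective algebras, the class containing the algebras $\La_1$ of \cite{ST}. Also, the Ext algebra of each of our examples contains a free algebra on two generators, so none of them satisfies (Fg1) and (Fg2). We do not know whether these two conditions are decidable for self-injective algebras.

\end{document}
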